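\documentclass[11pt]{article}
\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage{algpseudocode}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{definition}[lemma]{Definition}

\newcommand{\rt}{\leftrightarrows}
\newcommand{\Ball}{\mathit{Ball}}
\newcommand{\cBall}{\overline{\mathit{Ball}}}
\newcommand{\Carve}{\textsc{Carve}}
\newcommand{\Exhaust}{\textsc{Exhaust}}

\begin{document}

\title{Roundtrip Spanners with $(2k-1)$ Stretch and $O(n^{1+1/k})$ Edges}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A roundtrip spanner of a directed graph is a subgraph that approximates, for every two vertices, the length of the shortest closed walk through both. We prove that for every integer $k\ge1$, every $n$-vertex directed graph with positive edge lengths has a roundtrip spanner with $(2k-1)$ stretch and $O(n^{1+1/k})$ edges, where the hidden constant is absolute. The construction is deterministic and runs in polynomial time. It improves the size bounds $O(kn^{1+1/k}\log n)$ [Cen, Duan, Gu '20] and $O(kn^{1+1/k})$ [Chechik, Lifshitz '26], and matches the undirected bound [Alth\"ofer et al.\ '93] over the whole range of $k$. In particular, $O(n)$ edges suffice for $O(\log n)$ stretch.
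\end{abstract}

\section{Introduction}

A spanner replaces a graph by a sparse subgraph with nearly the same distances. Alth\"ofer et al.~\cite{ADDJS} showed that in an undirected graph, $O(n^{1+1/k})$ edges suffice to preserve all distances within a factor of $2k-1$. Nothing similar holds for one-way distances in directed graphs, where even reachability may require $\Omega(n^2)$ edges. The natural substitute is the roundtrip distance $d_G(u\rt v)=d_G(u\to v)+d_G(v\to u)$ of Cowen and Wagner~\cite{CW}. A subgraph $H$ is a \emph{$t$-roundtrip spanner} of $G$, and is said to have \emph{stretch} $t$, if $d_H(u\rt v)\le t\cdot d_G(u\rt v)$ for all $u,v$.

Roditty, Thorup and Zwick~\cite{RTZ} obtained stretch $2k+\epsilon$ with $O((k^2/\epsilon)n^{1+1/k}\log(nW))$ edges for lengths in $[1,W]$, and stretch $3$ with $O(n^{3/2})$ edges. Zhu and Lam~\cite{ZL} made the general construction deterministic and saved a factor of $k$. Cen, Duan and Gu~\cite{CDG} reached stretch $2k-1$ with $O(kn^{1+1/k}\log n)$ edges. The best previous bound, due to Chechik and Lifshitz~\cite{CL}, is $O(kn^{1+1/k})$ edges in expectation. We remove the remaining factor of $k$.

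\begin{theorem}\label{thm:main}
For any $n$-vertex directed graph $G$ with positive real edge lengths and any integer $k\ge1$, there is a $(2k-1)$-roundtrip spanner of $G$ with $O(n^{1+1/k})$ edges. The hidden constant does not depend on $k$ or on the lengths. For lengths in $[1,W]$, the spanner can be constructed deterministically in time polynomial in $n$ and $\log W$.
\end{theorem}

The gain is largest at the sparse end, where the bound of~\cite{CL} is $O(n\log n)$. Taking $k=\lceil\log n\rceil$ gives the following.

\begin{theorem}\label{thm:linear}
Any $n$-vertex directed graph with positive real edge lengths has an $O(\log n)$-roundtrip spanner with $O(n)$ edges.
\end{theorem}

To see that Theorem~\ref{thm:main} is the right bound, take an unweighted undirected graph of girth greater than $2k$ and replace each edge by two opposite edges. A $(2k-1)$-roundtrip spanner must keep at least one edge of each pair. So the theorem is optimal under the girth conjecture of Erd\H{o}s~\cite{Erdos}, and for no range of $k$ can it be improved by more than a constant factor without also improving the Moore bound on graphs of high girth.

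Our approach starts from the ball growing of~\cite{AP,RTZ,ZL,CDG}, which costs $O(n^{1/k})$ edges per vertex at each distance scale. We avoid paying this repeatedly in two steps. First, a vertex is expensive at some scale only if it is near a very large ball. Once it has been connected to the center of that ball, the connection lets us dispose of it cheaply at slightly larger scales. This bounds the expensive work per vertex by a convergent series, and it proves the theorem when $n^{1/k}$ exceeds a fixed power of $\log n$. For larger $k$ even one edge per vertex per scale is too much. We then collect the vertices into groups and pay for paths by the groups they visit. Here we combine path buying, a method of Baswana, Kavitha, Mehlhorn and Pettie~\cite{BKMP}, with Bodwin's count of branching shortest paths~\cite{Bodwin}.

\subsection{Related Works}

Chechik and Lifshitz~\cite{CL} derive their spanner from a directed analogue of the tree covers of Thorup and Zwick~\cite{TZ}. Their construction also bounds the stretch in each direction separately and supports routing and distance queries. We make no such claims. Fast constructions of roundtrip spanners are studied in~\cite{PRSTV,CLRS,HJVX}.

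The factor $k$ has been an obstacle for undirected distance oracles as well. Chechik~\cite{Chechik} removed it from the space of the Thorup--Zwick oracle, without reporting paths. Path-reporting oracles of linear or nearly linear size appear in~\cite{EP,ES,CZ}. The idea of using distance preservers to make long paths affordable is already present in~\cite{EP,ES}.

\subsection{Organization}

Section~\ref{sec:pre} sets up notation, a contraction lemma and our form of ball growing. Section~\ref{sec:small} proves Theorem~\ref{thm:main} for $k\le\sqrt{\log n}$, and Section~\ref{sec:large} proves it for all larger $k$. Section~\ref{sec:conclusion} lists open questions.

\section{Preliminaries}\label{sec:pre}

Logarithms are to base $2$, and $\ell=\log n$. We assume that $n$ exceeds a large absolute constant, since otherwise we can keep every edge. Subroutines are applied to graphs with $n'\le n$ vertices, while $n$ and $\ell$ keep their values. We write $H$ for the growing set of selected edges, and we consider only pairs at finite roundtrip distance.

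For $U\subseteq V$, let $d_U$ denote distance in $G[U]$, and put
\[
\Ball_U(u,R)=\{v\in U:d_U(u\rt v)<R\},\qquad \cBall_U(u,R)=\{v\in U:d_U(u\rt v)\le R\}.
\]
We omit the subscript when $U=V$. A shortest path in $G[U]$ between $u$ and a vertex of such a ball stays in the ball. Hence inward and outward shortest path trees preserve all these distances with at most two edges per vertex of the ball.

In each graph we break ties by an infinitesimal perturbation of the lengths. This gives a \emph{canonical} shortest path $P(u,v)$ for each pair, such that subpaths of canonical paths are canonical. The \emph{tour} of $u\ne v$ is the closed walk formed by $P(u,v)$ and $P(v,u)$. Any two vertices on it are at roundtrip distance at most $d(u\rt v)$.

An \emph{$x$-component} is a connected component of the undirected graph that joins $u$ and $v$ whenever $d(u\rt v)\le x$. As $x$ varies these sets form a laminar family, and a tour of length at most $x$ lies in one $x$-component. The next lemma is a version of the contraction used in~\cite{RTZ,CDG}.

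\begin{lemma}\label{lem:contract}
Let $G$ have $n'\le n$ vertices and let $Q=200n$. There are a set $K$ of at most $2n'$ edges and graphs $G_p$ $(p\in\mathbb Z)$ with at most $4n'$ vertices in total, each obtained from an induced subgraph of $G$ by contracting disjoint vertex sets, such that the following hold. Here $\bar x$ is the image of $x$ in $G_p$.
\begin{enumerate}
\item[(a)] For every edge set $F$ of $G_p$ and all $x,y$ having images, $d_{K\cup F}(x\rt y)\le d_F(\bar x\rt\bar y)+Q^p/100$.
\item[(b)] If $Q^p<d(u\rt v)\le Q^{p+1}$, then $u,v$ have images and $Q^p/2\le d_{G_p}(\bar u\rt\bar v)\le d(u\rt v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Start with $K=\emptyset$ and scan the tours by increasing length. While the current tour meets several strongly connected components of $(V,K)$, its image after contracting them contains a simple cycle with $j\ge2$ edges, which we add to $K$. The number of components drops by at least $j/2$, so $|K|\le2n'$. After the tours of length at most $x$ have been scanned, every edge of $K$ has length at most $x$ and lies inside an $x$-component, and each $x$-component $Z$ is strongly connected in $K$. So one-way distances in $K$ within $Z$ are at most $|Z|x$.

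The vertices of $G_p$ are the $Q^{p-1}$-components that are properly contained in a $Q^{p+1}$-component. If $c_p$ is the number of $Q^p$-components, then $G_p$ has at most $2(c_{p-1}-c_{p+1})$ vertices, and these numbers sum to at most $4n'$. A simple path of $G_p$ lifts to $G$ by adding edges of $K$ of total length at most $nQ^{p-1}=Q^p/200$, which gives (a). In (b), the vertices $u,v$ lie in different $Q^{p-1}$-components and their tour lies in one $Q^{p+1}$-component. So the whole tour has an image in $G_p$, and the lower bound follows from (a).
\end{proof}

We grow balls over sets of vertices rather than single vertices. In Section~\ref{sec:small} all these sets are singletons, but Section~\ref{sec:large} needs the general form.

\begin{definition}
An \emph{$L$-system} with \emph{base} $D\ge2$ and \emph{delay bound} $t$ is a family of disjoint vertex sets, called \emph{clusters}. Each cluster $X$ has a \emph{weight} $w(X)\ge1$ and an integer \emph{delay} $0\le t(X)\le t$, such that $d_H(x\rt y)\le t(X)L$ for all $x,y\in X$. Its \emph{price} is $\pi(X)=w(X)(2D)^{-t(X)}$. A \emph{singleton} is a cluster $\{v\}$ of weight $1$ and delay $0$.
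\end{definition}

A cluster is \emph{live} until it is deleted. A tour is \emph{live} if its length is at most $L$ and all its vertices lie in live clusters. A \emph{chain} is a sequence $X_0,\dots,X_j$ of live clusters in which every two consecutive clusters meet a common live tour. Its length is $\sum_{i=1}^j(1+t(X_i))$. For a set $S$ of live clusters, let $B(S,\rho)$ be the set of clusters reached from $S$ by chains of length at most $\rho$. Deletions can only shrink this set. Weights and prices of sets of clusters are sums.

The operation $\Carve(S,\rho_0,q,\lambda,\beta)$ is defined as follows. Put $\mu(\rho)=\max\{\beta,w(B(S,\rho))\}$, and let $\rho$ be the smallest maximizer of $\mu(\rho)\lambda^{-\rho}$ among the integers in $[\rho_0,\rho_0+q+t]$. The \emph{kernel} is $B(S,\rho)$. The \emph{cover} consists of the kernel and all clusters on live tours that meet the kernel. The kernel is then deleted. We will repeatedly use the fact that a live tour lies in the cover of the first carving whose kernel meets it.

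\begin{lemma}\label{lem:carve}
Suppose $1\le\lambda\le D$, $q\ge1$ and $w(B(S,\rho_0+q+t))\le\lambda^q\mu(\rho_0)$. Then $\rho<\rho_0+q$ and $\mu(\rho)\ge\lambda^{\rho-\rho_0}\mu(\rho_0)$. Each cluster $X$ of the cover lies in $B(S,\rho+1+t(X))$, and the price of the cover is at most $2\lambda\mu(\rho)$.
\end{lemma}
\begin{proof}
By the hypothesis, no radius in $[\rho_0+q,\rho_0+q+t]$ gives a larger value than $\rho_0$. This and the choice of $\rho$ prove the first two claims. The third holds by the definition of a chain. Since $\rho+1+t$ is in the range of the maximization, the price is at most
\[
\sum_{\tau=0}^t(2D)^{-\tau}\mu(\rho+1+\tau)\le\sum_{\tau\ge0}(2D)^{-\tau}\lambda^{1+\tau}\mu(\rho)\le2\lambda\mu(\rho).\qedhere
\]
\end{proof}

Each carving comes with a \emph{center} $c$ and a number $R$ such that $d_H(c\rt x)\le RL$ for every vertex $x$ of a cluster in $S$. When $S=\{X\}$ and no center is specified, we take any $c\in X$ and $R=t(X)$. After each carving we \emph{connect} its cover. To do so \emph{with error $e$} means to add edges to $H$ so that
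\begin{equation}\label{eq:connect}
d_H(c\rt y)\le(R+\delta+e)L
\end{equation}
for every vertex $y$ of the cover. Here $\delta$ is the length of a shortest chain from $S$ to the cluster of $y$, before the deletion. All earlier clusters of this chain are in the kernel, so its tours lie in the cover.

If all clusters are singletons, we connect a cover $Y$ by inward and outward shortest path trees at $c$ in $H\cup G[Y]$. The error is $0$. Each new edge has both ends in $Y$, so at most $2|Y|=2\pi(Y)$ edges are added.

Finally, $\Exhaust(\lambda,q)$ calls $\Carve(\{X\},0,q,\lambda,0)$ on live clusters $X$ until none remain. If $w(B(X,q+t))\le\lambda^q$ for every $X$, then by Lemma~\ref{lem:carve} the total price is at most $2\lambda$ times the total weight. Moreover, every initially live tour ends up within roundtrip distance $(q+2t+e)L$ of a single center in $H$.

\section{A $(2k-1)$-Roundtrip Spanner for Small $k$}\label{sec:small}

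In this section we prove Theorem~\ref{thm:main} for $k\le\sqrt\ell$. For $k=1$ we keep all edges, so let $k\ge2$. Sections~\ref{sec:preprocess} and~\ref{sec:interval} adapt the argument of~\cite{CDG} to the few scales at which the stretch is tight. Section~\ref{sec:sweep} handles the others.

\subsection{Preprocessing}\label{sec:preprocess}

Let $G$ have $n'\le n$ vertices. For a set $A\subseteq V$ define
\[
R(u)=\min_{a\in A}d(u\rt a),\qquad b(u)=|\Ball(u,R(u))|.
\]
Note that $R(v)\le R(u)+d(u\rt v)$. As in~\cite{TZ}, put each vertex in $A$ independently with probability $n^{-(1-1/k)}$. List the vertices by roundtrip distance from $u$. Then $b(u)$ is at most the number of vertices before the first sampled one, so its expectation is at most $n^{1-1/k}$. The method of conditional expectations therefore finds a set $A$ with
\begin{equation}\label{eq:sample}
|A|\le2n^{1/k}\qquad\text{and}\qquad\sum_u b(u)\le2n'n^{1-1/k}.
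\end{equation}
We add the inward and outward shortest path trees of all $a\in A$ to $H$. They have $O(n'n^{1/k})$ edges.

\begin{lemma}[\cite{CDG}]\label{lem:top}
If $d=d(u\rt v)$ and $R(u)\le(k-1)d$, then $d_H(u\rt v)\le(2k-1)d$.
\end{lemma}
\begin{proof}
Some $a\in A$ has $d(u\rt a)\le(k-1)d$ and hence $d(v\rt a)\le kd$. Both distances are preserved in $H$.
\end{proof}

\subsection{Approximating a Length Interval}\label{sec:interval}

We next use the procedure of~\cite{CDG} that chooses centers by decreasing $R$. Our one change is that a center with a large ball pays for it through the number $\omega(u)=\max\{1,b(u)/n^{1-1/k}\}$. This avoids the logarithmic factor of a hitting set. By~\eqref{eq:sample}, $\sum_u\omega(u)\le3n'$.

\begin{lemma}\label{lem:tight}
For $k\ge3$, we can select $O(n'n^{1/k})$ edges so that $d_H(u\rt v)\le(2k-1)d$ whenever $d=d(u\rt v)$ satisfies $(k-1)d<R(u)\le(k+3)d$.
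\end{lemma}
\begin{proof}
Let $L_i=(1+\frac1{2k})^i$ for $i\in\mathbb Z$, and let $U_i=\{x:(k-2)L_{i-1}<R(x)<(k+4)L_i\}$. Each vertex is in $O(1)$ of these sets. For each $i$, start with $U=U_i$ and repeat the following until $U$ is empty. Choose $c\in U$ maximizing $R(c)$, and put $\sigma=\min\{R(c)/(k-1),L_i\}$. Let $h$ be the least positive integer with
\[
|\Ball_U(c,h\sigma)|\le\omega(c)n^{h/k}.
\]
Add the two shortest path trees of this ball, and remove $\cBall_U(c,(h-1)\sigma)$ from $U$.

We have $h\le k-1$, because $|\Ball_U(c,(k-1)\sigma)|\le b(c)$. If $h=1$, the trees have at most $2\omega(c)n^{1/k}$ edges and $c$ is removed. If $h\ge2$, then by the minimality of $h$ they have at most $2n^{1/k}$ edges per removed vertex. So index $i$ contributes at most $2n^{1/k}\sum_{x\in U_i}\omega(x)$ edges, and the size bound follows.

Now take $u,v$ as in the statement, with $L_{i-1}\le d<L_i$. Their tour lies in $U_i$. Consider the first iteration that removes one of its vertices. As $u$ is still present, $R(c)\ge R(u)>(k-1)d$, and so $\sigma>d$. The whole tour is therefore in $\Ball_U(c,h\sigma)$, and $d_H(u\rt v)\le2(k-1)L_i\le(2k-1)d$.
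\end{proof}

\subsection{Approximating Many Length Intervals}\label{sec:sweep}

This subsection has its own parameters, and it is used again in Section~\ref{sec:large}. Let $k\ge2$ and $1\le m\le\min\{k,\log D\}$ be integers, and put
\[
g=k/m,\qquad t=\lfloor g/100\rfloor,\qquad T=\lfloor D^{1/16}\rfloor.
\]
Let $L_1,L_2,\dots$ be finitely many scales with $L_{i+1}=(1+\frac1{8m})L_i$. Suppose that for each $i$ we have an $L_i$-system with base $D$ on a common graph with $n'$ vertices, and that the following hold.
\begin{enumerate}
\item[(S1)] All delays are at most $t$, and covers are connected with error at most $g/100$.
\item[(S2)] Each system has total weight at most $D^{k+1}$, and $w(B(X,k+t))\le D^k$ for each of its clusters $X$.
\item[(S3)] The indices at which any given vertex is a singleton lie among $T$ consecutive integers. The other clusters of all the systems together have weight at most $n'$.
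\end{enumerate}

\begin{lemma}\label{lem:sweep}
There is a sequence of carvings, with covers of total price $O(n'D)$, after which the following holds. If $d=d(u\rt v)\ge L_1$, if $L_i$ is the first scale that is at least $d$, and if the tour of $u,v$ is initially live in the $i$-th system, then $d_H(u\rt v)\le(2k+0.93g)d$.
\end{lemma}

The carvings are given in Algorithm~\ref{alg:sweep}, with
\[
\lambda=D^{3/4},\qquad N_j=D^{k-gj/8},\qquad q_j=\lceil4/3+gj/6\rceil\qquad(0\le j\le m).
\]
Stage $j$ lowers the bound on the weight of a ball from $N_{j-1}$ to $N_j$. It does so by cheap carvings whose radius is too large for the stretch, so the tours they destroy are handled separately in line~\ref{ln:copy}. Each of these carvings leaves a \emph{record} $(c,Z,j,i')$. The record is \emph{ripe} at index $i$ if
\begin{equation}\label{eq:ripe}
(k+q_j+0.04g)L_{i'}\le(k+g/4-q_j)L_i.
\end{equation}

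\begin{algorithm}[ht]
\caption{Sweep}\label{alg:sweep}
\begin{algorithmic}[1]
\For{$i=1,2,\dots$, working in the $i$-th system}
 \For{each ripe record $(c,Z,j,i')$ with $i-T<i'<i$}
  \State $S\gets$ the live singletons whose vertex is in $Z$
  \State If $S\ne\emptyset$, call $\Carve(S,0,q_j,\lambda,N_j)$ with center $c$ and $R=k+g/4-q_j$\label{ln:reuse}
 \EndFor
 \For{$j=1,\dots,m$}
  \State $Y_j\gets\emptyset$
  \While{some live cluster $X$ has $w(B(X,k+t))>N_j$}
   \State Call $\Carve(\{X\},k+t,q_j,\lambda,0)$ with a center $c\in X$, and add its cover to $Y_j$\label{ln:big}
   \State Record $(c,Z,j,i)$, where $Z$ is the set of singleton vertices of this cover
  \EndWhile
  \State Call $\Exhaust(N_{j-1}^{1/k},k)$ on a separate system made of the clusters in $Y_j$\label{ln:copy}
 \EndFor
 \State Call $\Exhaust(D^{7/8},k)$ on the remaining live clusters\label{ln:rest}
\EndFor
\end{algorithmic}
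\end{algorithm}

\begin{proof}[Proof of Lemma~\ref{lem:sweep}]
Since $\lambda^{q_j}N_j\ge D^{k+1}$, Lemma~\ref{lem:carve} applies in lines~\ref{ln:reuse} and~\ref{ln:big}. When stage $j$ begins, $w(B(X,k+t))\le N_{j-1}$ for all live $X$. So the lemma applies in line~\ref{ln:copy}, and likewise in line~\ref{ln:rest}, as $N_m=D^{7k/8}$. Also $q_j\le\lceil4/3+k/6\rceil$, which gives
\begin{equation}\label{eq:room}
k+g/4-q_j\ge k/8.
\end{equation}
Indeed, for $k=2$ the left side is at least $1/4$, and for $k\ge3$ it is at least $5k/6-25/12\ge k/8$.

\emph{Stretch.} By~\eqref{eq:connect}, a cover in line~\ref{ln:big} at index $i'$ is within roundtrip distance $(k+q_j+3t+g/100)L_{i'}\le(k+q_j+0.04g)L_{i'}$ of its center in $H$. So~\eqref{eq:ripe} justifies the value of $R$ in line~\ref{ln:reuse}. The covers in lines~\ref{ln:reuse}, \ref{ln:copy} and~\ref{ln:rest} are within $(k+0.3g)L_i$ of their centers.

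Consider the first kernel in the $i$-th system that meets the tour of $u,v$. If it comes from line~\ref{ln:reuse} or~\ref{ln:rest}, its cover contains the tour. If it comes from line~\ref{ln:big}, the tour lies in $Y_j$ and is covered in line~\ref{ln:copy}. In all cases
\[
d_H(u\rt v)\le(2k+0.6g)\Bigl(1+\frac1{8m}\Bigr)d\le(2k+0.93g)d.
\]

\emph{Price.} By (S3), the systems have total weight at most $2Tn'$, and this bounds the total weight of the kernels in lines~\ref{ln:reuse}, \ref{ln:big} and~\ref{ln:rest}. A record from stage $j$ has a kernel of weight more than $N_j$, so the values $N_j$ of all records sum to at most $2Tn'$. Each record is used at most $T$ times. These three lines therefore have total price $O(\lambda T^2n'+D^{7/8}Tn')=O(n'D)$.

In line~\ref{ln:copy}, each cluster of $Y_j$ is charged at most
\[
2N_{j-1}^{1/k}=2D^{1-(j-1)/(8m)}\le2D\cdot2^{-(j-1)/8}
\]
per unit of weight. By (S3), the clusters that are not singletons pay $O(n'D)$ in all.

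Suppose that a singleton $\{x\}$ is in $Y_j$ at two indices $i'<i$. Then $i-i'<T$, and $x$ belongs to a record made in stage $j$ at index $i'$. This record is not ripe at $i$, since otherwise $\{x\}$ would be deleted before the stages begin. By~\eqref{eq:ripe} and~\eqref{eq:room},
\[
1+\frac{i-i'}{8m}\le\frac{L_i}{L_{i'}}<\frac{k+q_j+0.04g}{k+g/4-q_j}\le1+\frac{16q_j}k.
\]
Hence $i-i'\le128q_j/g=O(j)$. So a vertex pays at most $\sum_jO(j)\cdot D\cdot2^{-(j-1)/8}=O(D)$ as a singleton, over all scales together.
\end{proof}

When $D$ is large, contraction leaves few enough scales to satisfy (S3) with singletons alone.

\begin{lemma}\label{lem:local}
Let $k,m,g$ be as above, with $D\ge\ell^{50}$ and $D^{k+1}\ge n$. In a graph with $n'\le n$ vertices we can select $O(n'D)$ edges so that $d_H(u\rt v)\le(2k+g)d$ whenever $d=d(u\rt v)$ satisfies $|\cBall(u,(k+2g)d)|\le D^k$.
\end{lemma}
\begin{proof}
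Apply Lemma~\ref{lem:contract} and select $K$. In each $G_p$, let the scales run from $L_1=Q^p/2$ until they pass $Q^{p+1}$. There are $O(m\ell)\le T$ of them. The $i$-th system consists of the singletons $\{x\}$ for which the closed ball of radius $kL_i$ around $x$ in $G_p$ has at most $D^k$ vertices. Conditions (S1)--(S3) hold, so Lemma~\ref{lem:sweep} selects $O(|V(G_p)|D)$ edges.

Let $Q^p<d\le Q^{p+1}$, and let $L_i$ be the first scale that is at least $d_{G_p}(\bar u\rt\bar v)$. Then $kL_i\le(k+g/8)d$. For a vertex $x$ on the tour of $\bar u,\bar v$, the ball of radius $kL_i$ around $x$ lies within distance $(k+g/8+1)d$ of $\bar u$. By Lemma~\ref{lem:contract}(a), its preimage lies in $\cBall(u,(k+2g)d)$. So the tour is live, and $d_H(u\rt v)\le(2k+0.93g)d+d/100\le(2k+g)d$.
\end{proof}

\subsection{Main Construction}

\begin{theorem}\label{thm:small}
For $2\le k\le\sqrt\ell$, every directed graph with $n'\le n$ vertices has a $(2k-1)$-roundtrip spanner with $O(n'n^{1/k})$ edges.
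\end{theorem}
\begin{proof}
Do the preprocessing of Section~\ref{sec:preprocess}. If $k=2$, add the two trees of $\Ball(u,R(u))$ for every $u$. By~\eqref{eq:sample} this costs $O(n'\sqrt n)$ edges, and it preserves exactly the pairs not handled by Lemma~\ref{lem:top}.

For $k\ge3$, select the edges of Lemma~\ref{lem:tight}. Then apply Lemma~\ref{lem:local} with $D=4n^{1/k}\ge2^{\sqrt\ell}$ and with $k-1$ in place of both $k$ and $m$, so that $g=1$. Finally, recurse on $G[V']$, where $V'=\{x:b(x)>4n^{1-1/k}\}$. By~\eqref{eq:sample} we have $|V'|\le n'/2$, so the total size is $O(n'n^{1/k})$.

Let $d=d(u\rt v)$. If $R(u)\le(k+3)d$, then Lemma~\ref{lem:top} or Lemma~\ref{lem:tight} applies. If the tour of $u,v$ lies in $V'$, the recursion handles the pair. Otherwise the tour contains a vertex $x\notin V'$, and $R(x)>(k+2)d$. Then $\cBall(u,(k+1)d)\subseteq\Ball(x,R(x))$ has at most $4n^{1-1/k}\le D^{k-1}$ vertices. Lemma~\ref{lem:local} now gives stretch $2(k-1)+1$.
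\end{proof}

\section{Removing the Restriction on $k$}\label{sec:large}

For larger $k$, the stretch can be lowered slightly at the cost of a constant factor in size. So the exact value $2k-1$ is no longer the difficulty, and Lemma~\ref{lem:local} suffices as long as $D\ge\ell^{50}$. For smaller $D$ there are too many scales for (S3). We will arrange that each vertex is a singleton only briefly and afterwards belongs to a group.

Put $s=\lceil\ell^{1100}\rceil$ and $h=\lceil\log s\rceil$. We maintain a family of disjoint vertex sets called \emph{groups}. Each group $X$ has a \emph{capacity} $M(X)\ge\max\{s,|X|\}$. Groups may be created, and may gain vertices and capacity, but they never lose either. The \emph{diameter} of a group is the largest roundtrip distance in $H$ between two of its vertices.

\begin{definition}
An $L$-system with base $D\le\ell^{50}$ is \emph{$\gamma$-regular}, where $0<\gamma\le1/(20\log(2D))$, if each cluster is either a singleton or a group as it stood at some moment. Such a group $X$, with capacity $M$ at that moment, must have diameter at most $\gamma L\log M$, weight $M^{0.9}$ and delay $\lceil\gamma\log M\rceil$.
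\end{definition}

Since $\log(2D)\le\frac1{20}\log s$, a group in a regular system has $(2D)^{t(X)}\le M^{0.1}$. Therefore
\begin{equation}\label{eq:price}
\pi(X)\ge M^{0.8}.
\end{equation}

\subsection{Connecting a Cover}

A group may have far more vertices than its price, so we cannot afford a shortest path tree through it. We can afford a few canonical paths, by the following argument of Bodwin.

\begin{lemma}[Cf.\ Bodwin~\cite{Bodwin}]\label{lem:triples}
Let $Z$ be a set of at most $M$ vertices. Any $p$ canonical paths contain $O(M+M^{2/3}p)$ distinct edges whose head is in $Z$.
\end{lemma}
\begin{proof}
Three canonical paths can enter at most one vertex by three distinct edges. For if there were two such vertices, two of the paths would visit them in the same order and would agree between them. A vertex entered by $x$ distinct edges accounts for at least $\binom x3\ge x-2$ such triples. So $\lceil M^{1/3}\rceil$ paths contain $O(M)$ edges with head in $Z$. Split the $p$ paths into batches of this size.
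\end{proof}

\begin{lemma}\label{lem:connect}
Consider a cover of price $\pi$ in a $\gamma$-regular system, and suppose $R+\delta\le\ell^2$ throughout the cover in~\eqref{eq:connect}. The cover can be connected with error $O(1+(\gamma+\ell^{-2})\log(4\pi))$. Any sequence of such connections, made with one growing family of groups, adds $O(\Pi+M_{\rm tot})$ edges. Here $\Pi$ is the total price of the covers and $M_{\rm tot}$ is the final total capacity.
\end{lemma}
\begin{proof}
\emph{Routes.} Put $\epsilon=\ell^{-2}$. Form an auxiliary directed graph on the center $c$ and the vertices of the cover. For all $x,y$ it has a \emph{free arc} whose length is the current value of $d_H(x\to y)$. Whenever $P(x,y)$ lies in the cover, it also has an arc of length $d(x\to y)+\epsilon L$, called a \emph{piece}. Let $f(y)$ and $f'(y)$ be the auxiliary distances from $c$ to $y$ and from $y$ to $c$. Going around a tour from one of its vertices to another and back takes at most four pieces. Following a shortest chain to $y$ thus gives
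\begin{equation}\label{eq:aux}
f(y)+f'(y)\le(R+\delta+4\epsilon\delta)L\le(R+\delta+4)L.
\end{equation}
We show how to approximate $f$. The same procedure on the reversed graph approximates $f'$.

The \emph{route} of $y$ is a fixed shortest auxiliary path from $c$ to $y$, with each piece expanded into its edges. By~\eqref{eq:aux} it has at most $2\ell^4$ pieces. It repeats no vertex, since cutting out a repetition would shorten it without adding a piece. Define the \emph{excess} of $z$ to be $d_H(c\to z)-f(z)$. We need two facts.
\begin{enumerate}
\item[(i)] If the part of a route from $z$ to a later vertex $z'$ is added to $H$, then the excess of $z'$ is at most that of $z$ plus $\epsilon L$.
\item[(ii)] The excesses of two vertices in one cluster differ by at most its diameter.
\end{enumerate}
For (i), cut the route at $z'$. This splits at most one piece, so the first part has auxiliary length at most $f(z')+\epsilon L$. That length is at least $f(z)$ plus the true length of the route from $z$ to $z'$. For (ii), use the free arcs in both directions.

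\emph{Buying tails.} Give each cluster a \emph{lag} $a(X)$ and a \emph{toll} $\kappa(X)$. Both are $1$ for a singleton. For a group of capacity $M$ they are
\[
a(X)=\lfloor(\log M)/40\rfloor,\qquad\kappa(X)=\ell^4M^{2/3}.
\]
The \emph{value} of $X$ is $4^{a(X)}\kappa(X)$, which is at most $4\pi(X)$ by~\eqref{eq:price}. So the total value is at most $2^J$, where $J=\lceil\log(4\pi)\rceil$. With $\eta=80\gamma+\epsilon$, the diameter of $X$ plus $\epsilon L$ is at most $a(X)\eta L$.

We run phases $j=J,J-1,\dots,0$, starting with all clusters \emph{unattached}. A cluster $X$ is \emph{usable} in phase $j$ if it was attached in a phase $j'\ge j+a(X)$. The \emph{tail} of a route is the part after its last vertex that is $c$ or lies in a usable cluster. Tails are fixed during a phase, and they shrink from one phase to the next. In phase $j$, while the unattached clusters on some tail have total value more than $2^j$, we \emph{buy} this tail. That is, we add the route's edges entering the vertices of the tail, and we attach the unattached clusters on it. Afterwards,
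\begin{equation}\label{eq:inv}
\text{the unattached clusters on each tail of phase $j$ have total value at most $2^j$.}
\end{equation}
For $j>J$ this statement holds trivially, with no cluster attached.

We claim that if $X$ is attached in phase $j$, its vertices have excess at most $(J-j+a(X))\eta L$. By induction and the definition of usable, the vertex just before the bought tail has excess at most $(J-j)\eta L$. The claim then follows from (i) and (ii). Every value is at least $4$, so after phase $0$ no tail meets an unattached cluster. Each $y\ne c$ is in a usable cluster or on its own tail, so its cluster is attached. As $a(X)\le J$, every excess is at most $2J\eta L$. Together with~\eqref{eq:aux}, this gives error at most $4+4J\eta$.

\emph{Counting edges.} Consider a tail bought in phase $j$. Its clusters of lag $a$ are not usable. So at the end of phase $j+a$ they were unattached and lay on the tail of the same route. By~\eqref{eq:inv}, their tolls sum to at most $2^{j+a}/4^a$. Summing over $a\ge1$, all clusters on the tail have total toll at most $2^j$, which is less than the value newly attached. Hence, if each purchase pays the toll of every cluster on its tail, the total paid is at most $4\pi$.

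A purchase adds at most one edge entering each singleton on the tail, and the toll covers it. Now fix a group and an integer $b$. Over the whole sequence of connections, consider the $p$ purchases whose tails meet this group while it appears with capacity in $[2^b,2^{b+1})$. Groups only grow, so all these appearances lie in one set of fewer than $2^{b+1}$ vertices. The purchases consist of at most $2\ell^4p$ canonical paths. By Lemma~\ref{lem:triples}, they add $O(2^b+2^{2b/3}\ell^4p)$ edges with head in that set. The tolls cover the second term up to a constant factor. The first term sums to $O(M_{\rm tot})$ over all $b$ and all groups.
\end{proof}

\subsection{Building the Groups}

The next lemma does not involve $k$. It says that at linear cost, every tour is either absorbed into groups at its own scale or preserved with stretch far below what we need.

\begin{lemma}\label{lem:groups}
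There is an absolute constant $C\ge1$ with the following property. Put $\Gamma=100C$ and $I=\lceil\log_\Gamma(800n)\rceil$. In a graph with $n'\le n$ vertices we can build groups in rounds $0,\dots,I$, and select edges, so that:
\begin{enumerate}
\item[(a)] The final total capacity is at most $4n'$. Apart from $O(n')$ edges, all selected edges come from connections as in Lemma~\ref{lem:connect}, of total price $O(n')$.
\item[(b)] After round $i$, each group $X$ has diameter at most $C\,\Gamma^i\log M(X)$.
\item[(c)] If $1\le d(u\rt v)\le\Gamma^i$ and $i\le I$, then either every vertex on the tour of $u,v$ is in a group after round $i$, or at the end $d_H(u\rt v)\le\sqrt\ell\cdot d(u\rt v)$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $\Delta(v)$ be the least radius $R$ with $|\cBall(v,R)|\ge s$, or $\infty$ if there is none. Initially there are no groups. All systems in this proof have base $2$. Round $i$ has three steps.

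\emph{Step 1.} Form the $\Gamma^i$-system whose clusters are the current groups and a singleton for every other vertex. By (b) for the previous round, it is $\frac1{100}$-regular. While some live cluster $X$ is a group or has $w(B(X,h))\ge s$, call $\Carve(\{X\},h,\lceil\ell\rceil+3,2,0)$ and connect the cover by Lemma~\ref{lem:connect}. Assign each covered singleton to the first carving that covers it.

When this loop ends, update the groups. Suppose that the carving from $X$ has a kernel of weight $\mu$ and has $x$ assigned vertices. If $X$ is a group, these vertices join it and its capacity grows by $\mu+x$. If $X$ is a singleton and $x>0$, they form a new group of capacity $\mu+x\ge s$.

Let $V_i$ be the set of vertices still live when the loop ends. All of them are singletons, and in the $\Gamma^i$-system of singletons on $V_i$,
\begin{equation}\label{eq:smallballs}
w(B(\{v\},h))<s\le2^h\quad\text{for all }v\in V_i.
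\end{equation}
Every vertex outside $V_i$ is now in a group, so $V_0\supseteq V_1\supseteq\cdots$.

\emph{Step 2.} If $i\ge1$, form the $\Gamma^{i-1}$-system of singletons on $V_{i-1}$. While some $z\in V_{i-1}\setminus V_i$ is live, call $\Carve(\{\{z\}\},0,h,2,0)$ and connect the cover by trees. The kernel vertices that are in no group join the group of $z$, whose capacity grows by their number.

\emph{Step 3.} If $i=I$ or $i$ is a multiple of $\lceil\frac14\log_\Gamma\ell\rceil$, call $\Exhaust(2,h)$ on the $\Gamma^i$-system of singletons on $\{v\in V_i:\Delta(v)\le s\Gamma^i\}$. By~\eqref{eq:smallballs}, Lemma~\ref{lem:carve} applies in Steps 2 and 3.

\emph{Small components.} After the last round, take the maximal sets $Z$ that are $x$-components for some $x$ and have $|Z|<s$. They are disjoint. Apply Lemma~\ref{lem:contract} to each $G[Z]$ with $s$ in place of $n$, and select its set $K$. In each resulting graph the relevant distances span a ratio of $400s$. Cover this range by $O(1)$ scales with ratio $\ell^{1/4}$, and at each scale call $\Exhaust(2,h)$ on the system of all singletons. This uses $O(|Z|)$ edges. It gives stretch at most $2h\ell^{1/4}+1$ to every pair whose tour lies in $Z$.

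\emph{Proof of (a).} At any moment, let $M_{\rm tot}$ be the total capacity and $\mu_{\rm tot}$ the total weight of the kernels of Step~1 so far. A vertex is in such a kernel as a singleton at most once, and a group at most once per round. Hence
\[
M_{\rm tot}\le n'+\mu_{\rm tot},\qquad\mu_{\rm tot}\le n'+(I+1)s^{-0.1}M_{\rm tot}\le n'+M_{\rm tot}/2.
\]
So $M_{\rm tot}\le4n'$ and $\mu_{\rm tot}\le3n'$. In particular the systems of Step~1 have weight at most $5n$. Thus Lemma~\ref{lem:carve} applies to them, their chains to the cover have length $O(\ell)$, and the covers have total price at most $4\mu_{\rm tot}$.

A vertex in a kernel of Step~2 in round $i$ is in a group after that round, so it is not in $V_{i+1}$. It is therefore in at most two such kernels, and Step~2 adds $O(n')$ edges.

For Step~3, we claim that $\Delta(v)>\Gamma^{i-1}$ whenever $i\ge1$ and $v\in V_i$. Suppose instead that $Z=\cBall(v,\Gamma^{i-1})$ has at least $s$ vertices. The tours from $v$ to the other vertices of $Z$ lie in $Z$. If some kernel of Step~1 in round $i-1$ meets $Z$, then the first such carving covers $v$. This puts $v$ in a group, contrary to $v\in V_i$. Otherwise $Z\subseteq V_{i-1}$, contrary to~\eqref{eq:smallballs}. So $v$ takes part in Step~3 of a round $i\ge1$ only if $\Gamma^{i-1}<\Delta(v)\le s\Gamma^i$. As $\log s=O(\log\ell)$, this happens $O(1)$ times, and Step~3 adds $O(n')$ edges.

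\emph{Proof of (b).} A carving in Step~1 has kernel weight $\mu\ge s^{0.9}$. By Lemma~\ref{lem:carve}, its radius is $\rho\le h+\log\mu=O(\log\mu)$ and its cover has price at most $4\mu$. By~\eqref{eq:price}, every group in the cover has delay $O(\log\mu)$. The error of the connection is also $O(\log\mu)$. So the cover has diameter at most $C_1\Gamma^i\log\mu$, where the absolute constant $C_1\ge1$ does not depend on $\Gamma$. The group created or enlarged by this carving lies in the cover and has capacity at least $\mu$. Every other group already has diameter at most $\frac1{100}\Gamma^i\log M(X)$. A vertex added in Step~2 is within $h\Gamma^{i-1}$ of a vertex that was in its group after Step~1. So $C=C_1+4$ suffices.

\emph{Proof of (c).} Let $d=d(u\rt v)$. We may assume that $i\ge0$ is the least index with $d\le\Gamma^i$. If the tour is not contained in $V_i$, then some carving in Step~1 of round $i$ covers it, and all its vertices are in groups after that round.

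Otherwise, let $j\ge i$ be the first round in which Step~3 is run, so that $\Gamma^j\le\Gamma^2\ell^{1/4}d$. Suppose the tour is not contained in $V_j$, and let $i'>i$ be the least index such that it is not contained in $V_{i'}$. Then Step~2 of round $i'$ covers it, and $d_H(u\rt v)\le2h\Gamma^j$. If the tour lies in $V_j$, then Step~3 gives the same bound, unless some vertex $x$ of the tour has $\Delta(x)>s\Gamma^j\ge sd$. In that case the $d$-component of $x$ has fewer than $s$ vertices, since otherwise $s$ of them would be within roundtrip distance $sd$ of $x$. The tour then lies in one of the small components. In every case the stretch is $O(h\ell^{1/4})\le\sqrt\ell$.
\end{proof}

\subsection{Main Construction}

\begin{theorem}\label{thm:large}
There is an absolute constant $c_0\ge7$ such that the following holds. Let $c_0\le\log D\le2\sqrt\ell$, $k=\lceil(\ell+1)/\log D\rceil$ and $m=\min\{k,\lfloor\log D\rfloor\}$. Then every $n$-vertex directed graph has a $(2k+k/m)$-roundtrip spanner with $O(nD)$ edges.
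\end{theorem}
\begin{proof}
We have $D^k\ge2n$, so for $D\ge\ell^{50}$ this is Lemma~\ref{lem:local}. Let $D<\ell^{50}$. Then $m=\lfloor\log D\rfloor=O(\log\ell)$ and $g=k/m\ge\ell/(2m^2)$.

By Lemma~\ref{lem:contract} and rescaling, it is enough to treat a graph with $n'\le n$ vertices, using $O(n'D)$ edges to give stretch $2k+0.93g$ to the pairs with $1\le d(u\rt v)\le400n$. First apply Lemma~\ref{lem:groups}. Then apply Lemma~\ref{lem:sweep}, with scales running from $1$ until they pass $400n$.

The system at scale $L$ is defined as follows. Let $i^-$ be the largest integer with $\Gamma^{i^-}\le L/m^3$, and let $i^+$ be the smallest with $\Gamma^{i^+}\ge L$. Take the groups as they stood after round $i^-$, or none if $i^-<0$. Add a singleton for each vertex that joined a group in one of the rounds $i^-+1,\dots,i^+$. By Lemma~\ref{lem:groups}(b), this system is $\gamma$-regular with base $D$ and $\gamma=C/m^3$, provided $c_0$ is large.

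We check the three conditions. The carvings of Algorithm~\ref{alg:sweep} have $R+\delta=O(k)\le\ell^2$, so Lemma~\ref{lem:connect} applies. Delays and errors are $O(1+\ell/m^3)$, which is at most $g/100$ when $c_0$ and $n$ are large. This is (S1). A vertex that joined a group in round $i$ is a singleton only when $\Gamma^{i-1}<L<m^3\Gamma^i$. This range contains $O(m\log m)\le D^{1/16}$ scales, again for large $c_0$. The groups have total weight at most $4n's^{-0.1}$ at each of the $O(m\ell)$ scales, hence at most $n'$ overall. This is (S3). Each system has weight at most $2n\le D^k$, which gives (S2).

The total price is $O(n'D)$ and the total capacity is at most $4n'$. By Lemma~\ref{lem:connect}, we select $O(n'D)$ edges. Finally, take a pair $u,v$ and the first scale $L\ge d(u\rt v)$. By Lemma~\ref{lem:groups}(c) for round $i^+$, either the pair has stretch at most $\sqrt\ell\le2k$, or its tour is live in the system at scale $L$. In the second case Lemma~\ref{lem:sweep} gives stretch $2k+0.93g$.
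\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Write the required stretch as $2k_0-1$. By Theorem~\ref{thm:small} we may assume $k_0>\sqrt\ell$. Apply Theorem~\ref{thm:large} with $D=2^{c_0}n^{1/k_0}$, so that the size is $O(n^{1+1/k_0})$. Note that $\log D\le2\sqrt\ell$, so $x=k_0/\log D$ is at least $1/2$. Since $\ell=k_0(\log D-c_0)$, we have $k\le k_0-c_0x+2\le k_0$, and therefore $k/m\le1+2x$. The stretch is at most
\[
2k_0-(2c_0-2)x+5\le2k_0-c_0+6\le2k_0-1.\qedhere
\]
\end{proof}

\subsection{Construction Time}

Every step is deterministic, including the choice of $A$. There are polynomially many tours and scales, and every carving deletes a cluster from its system. Finding a kernel, or the routes of a cover, is a shortest path computation in a graph of polynomial size. Lemma~\ref{lem:connect} runs $O(\log n)$ phases and buys each route at most once in each. The total time is therefore polynomial in $n$ and $\log W$. We have not tried to optimize the running time or the constant in the size bound, which is very large.

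\section{Conclusion}\label{sec:conclusion}

We have shown that $O(n^{1+1/k})$ edges suffice for roundtrip stretch $2k-1$ for every $k$, as in undirected graphs. The undirected greedy spanner has the further property that its size is at most the maximum number of edges in a graph of girth greater than $2k$, whether or not the girth conjecture is true. We do not know whether roundtrip spanners satisfy this bound up to a constant factor. It is also open whether $O(n^{1+1/k})$ edges suffice for the one-way guarantee $d_H(u\to v)\le d(u\to v)+(k-1)d(u\rt v)$ of~\cite{CL}.

\begin{thebibliography}{99}
\bibitem{ADDJS} I.~Alth\"ofer, G.~Das, D.~Dobkin, D.~Joseph, and J.~Soares. On sparse spanners of weighted graphs. \emph{Discrete \& Computational Geometry}, 9:81--100, 1993.
\bibitem{AP} B.~Awerbuch and D.~Peleg. Sparse partitions. In \emph{FOCS}, 1990.
\bibitem{BKMP} S.~Baswana, T.~Kavitha, K.~Mehlhorn, and S.~Pettie. Additive spanners and $(\alpha,\beta)$-spanners. \emph{ACM Transactions on Algorithms}, 7(1), 2010.
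\bibitem{Bodwin} G.~Bodwin. New results on linear size distance preservers. arXiv:1605.01106.
\bibitem{CDG} R.~Cen, R.~Duan, and Y.~Gu. Roundtrip spanners with $(2k-1)$ stretch. In \emph{ICALP}, 2020. arXiv:1911.12411.
\bibitem{Chechik} S.~Chechik. Approximate distance oracles with improved bounds. In \emph{STOC}, 2015.
\bibitem{CL} S.~Chechik and G.~Lifshitz. Tree covers for directed graphs: Distance oracles, routing schemes and spanners. arXiv:2611.04731, 2026.
\bibitem{CLRS} S.~Chechik, Y.~P. Liu, O.~Rotem, and A.~Sidford. Constant girth approximation for directed graphs in subquadratic time. In \emph{STOC}, 2020.
\bibitem{CZ} S.~Chechik and T.~Zhang. Path-reporting distance oracles with logarithmic stretch and linear size. In \emph{ICALP}, 2024.
\bibitem{CW} L.~Cowen and C.~G. Wagner. Compact roundtrip routing in directed networks. \emph{Journal of Algorithms}, 50(1):79--95, 2004.
\bibitem{EP} M.~Elkin and S.~Pettie. A linear-size logarithmic stretch path-reporting distance oracle for general graphs. In \emph{SODA}, 2015.
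\bibitem{ES} M.~Elkin and I.~Shabat. Path-reporting distance oracles with logarithmic stretch and size $O(n\log\log n)$. In \emph{FOCS}, 2023.
\bibitem{Erdos} P.~Erd\H{o}s. Extremal problems in graph theory. In \emph{Theory of Graphs and its Applications}, pages 29--36, 1964.
\bibitem{HJVX} A.~Harbuzova, C.~Jin, V.~Vassilevska Williams, and Z.~Xu. Improved roundtrip spanners, emulators, and directed girth approximation. In \emph{SODA}, 2024.
\bibitem{PRSTV} J.~Pachocki, L.~Roditty, A.~Sidford, R.~Tov, and V.~Vassilevska Williams. Approximating cycles in directed graphs: Fast algorithms for girth and roundtrip spanners. In \emph{SODA}, 2018.
\bibitem{RTZ} L.~Roditty, M.~Thorup, and U.~Zwick. Roundtrip spanners and roundtrip routing in directed graphs. \emph{ACM Transactions on Algorithms}, 4(3), 2008.
\bibitem{TZ} M.~Thorup and U.~Zwick. Approximate distance oracles. \emph{Journal of the ACM}, 52(1):1--24, 2005.
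\bibitem{ZL} C.~J. Zhu and K.-Y. Lam. Deterministic improved round-trip spanners. \emph{Information Processing Letters}, 129:57--60, 2018.
\end{thebibliography}

\end{document}
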